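# A short proof of the Liouville integrability of the Bloch–Iserles system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a real skew-symmetric matrix with simple spectrum. We give an elementary proof of the theorem of Li and Tomei that the equation $\dot S=[N,S^2]$ on symmetric matrices is Liouville integrable on each of their coadjoint orbits. The main point is the independence of the integrals. Every orbit contains a matrix that is tridiagonal in an eigenbasis of $N$. At that point, shifting the indices in a supposed linear relation produces a polynomial in $S$ alone, and one entry of that polynomial gives a contradiction.

## 1. The theorem

Let $n\ge2$, and let $\mathrm{Sym}$ be the space of real symmetric $n\times n$ matrices with inner product $\operatorname{tr}(PQ)$. Fix a real skew-symmetric matrix $N$. The map $P\mapsto[N,P]$ is a skew-adjoint operator on $\mathrm{Sym}$, so it defines a constant Poisson bracket

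$$
\{f,h\}=\operatorname{tr}\big(\nabla f\,[N,\nabla h]\big)=-\operatorname{tr}\big(N[\nabla f,\nabla h]\big). \tag{1}
$$

Hamilton's equation is $\dot S=[N,\nabla h]$, and the symplectic leaves are the affine spaces

$$
\mathcal O=S_0+[N,\mathrm{Sym}].
$$

Under $S\mapsto S+zN$, these leaves are the loop-group coadjoint orbits of Li and Tomei, with the same bracket. Section 4 checks this from the definitions.

For $k\ge0$ and $\ell\in\mathbb Z$, define matrices $G_{k\ell}$ and functions $H_{k\ell}$ by

$$
(S+zN)^k=\sum_{\ell}G_{k\ell}\,z^\ell,\qquad \frac{\operatorname{tr}(S+zN)^{k+1}}{k+1}=\sum_\ell H_{k\ell}(S)\,z^\ell .
$$

Thus $G_{k0}=S^k$, $G_{kk}=N^k$, and $G_{k\ell}=0$ unless $0\le\ell\le k$.

**Theorem** ([LT, Theorem 4.2]). *Let $N$ have simple spectrum, let $S_0\in\mathrm{Sym}$ be arbitrary, and put $d=\lfloor n^2/4\rfloor$.*

**(a)** *The orbit $\mathcal O$ has dimension $2d$, and*
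$$
\mathcal O=\{S\in\mathrm{Sym}:\ \operatorname{tr}(SN^\ell)=\operatorname{tr}(S_0N^\ell)\ \text{ for all even }\ell\text{ with }0\le \ell\le n-1\}.
$$

**(b)** *The functions $H_{k\ell}$ with $\ell$ even Poisson commute. Their equations of motion are*
$$
\dot S=[N,G_{k\ell}]=[G_{k,\ell+1},S].
$$
*In particular, $H_{20}$ generates the Bloch–Iserles equation $\dot S=[N,S^2]$.*

**(c)** *The $d$ functions $H_{k\ell}$ with $0\le\ell<k\le n-1$ and $\ell$ even, restricted to $\mathcal O$, have independent differentials on an open dense subset of $\mathcal O$.*

The condition $\ell<k$ is implicit in the count in [LT]. For $\ell\ge k$, the function $H_{k\ell}$ is constant on $\mathcal O$.

## 2. Previous proofs and what is new

Bloch and Iserles [BI] found the integrals by Manakov's method [Man] and conjectured integrability. I know of two proofs for this system.

* **Li and Tomei [LT]** obtain involution from $r$-matrix theory on a loop algebra. For independence, they evaluate the $G_{k\ell}$ at a diagonal geometric progression and a nilpotent shift, and use a Vandermonde argument on each diagonal. They then perturb the shift and conjugate it to a skew-symmetric matrix. This gives independence for generic *pairs* $(S,N)$. An open dense set of pairs can miss a prescribed orbit, so a further argument is needed to reach every $N$ and $S_0$ in the statement. (Numbering and comparisons refer to the arXiv version.)

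* **Bloch, Brînzănescu, Iserles, Marsden and Ratiu [BBIMR]** use a bi-Hamiltonian structure, an analysis of its leaves and Casimirs, and a separate independence argument. They prove integrability on *generic* leaves of a second, linear Poisson bracket.

Independence of integrals of this type also belongs to the argument-shift theory of Mishchenko and Fomenko [MF]; see also Kostant [K]. The most elementary treatment I know is that of Dragović, Gajić and Jovanović [DGJ], for the rigid body. They evaluate the vector fields at a tridiagonal point, express their outermost diagonals through complete symmetric polynomials, and find the rank of one matrix for each such diagonal.

I take from this literature the idea of testing at a banded matrix and working diagonal by diagonal [MF, K, LT, DGJ]. Identity (2) below is the usual Lenard–Magri recursion [Mag], and the involution argument is the classical argument-shift computation. To my knowledge, the following two steps are new for this theorem.

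1. **An index shift replaces the rank computations.** It treats a whole linear relation at once. No formula for the mixed coefficients $G_{k\ell}$ is needed, and no determinant is evaluated. The only entry computed is $(S^r)_{1,r+1}$ for a tridiagonal $S$.

2. **Every orbit has an explicit real test point.** No perturbation or genericity assumption is needed, so the theorem follows for every $N$ with simple spectrum and every $S_0$.

The proof occupies Section 3 and uses no result from the cited papers. Section 5 deduces the integrability theorem of [BBIMR] as well.

## 3. The proof

The matrix $S+zN$ commutes with its $k$-th power. Taking the coefficient of $z^{\ell+1}$ gives

$$
[N,G_{k\ell}]=[G_{k,\ell+1},S]\qquad(\ell\in\mathbb Z). \tag{2}
$$

The definition of $G_{k\ell}$ and this identity apply to any two complex matrices, and they are compatible with a change of basis.

**Lemma.** *Let $N=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with distinct $\lambda_p\in\mathbb C$. Let $S$ be a complex tridiagonal matrix with all $S_{p,p+1}\ne0$. Then the matrices $[N,G_{k\ell}]$, $0\le\ell<k\le n-1$, are linearly independent.*

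*Proof.* For $j\ge0$, let $\mathcal B_j$ be the space of matrices $A$ with $A_{pq}=0$ whenever $|p-q|>j$. Since $[N,A]_{pq}=(\lambda_p-\lambda_q)A_{pq}$, the condition $[N,A]\in\mathcal B_j$ implies $A\in\mathcal B_j$.

Suppose that $\sum c_{k\ell}[N,G_{k\ell}]=0$ is a nontrivial relation, and put

$$
R_j=\sum_{0\le\ell<k\le n-1}c_{k\ell}\,G_{k,\ell-j}\qquad(j\ge0).
$$

Then $[N,R_0]=0$, and (2) gives $[N,R_{j+1}]=[R_j,S]$. Since $[\mathcal B_j,S]\subset\mathcal B_{j+1}$, induction shows that $R_j\in\mathcal B_j$ for all $j$.

Let $m$ be the largest $\ell$ for which some $c_{k\ell}\ne0$. Then

$$
R_m=\sum_{k=m+1}^{n-1}c_{km}S^k .
$$

Let $r$ be the largest $k$ with $c_{km}\ne0$. The $(1,r+1)$ entry of $R_m$ is $c_{rm}S_{12}S_{23}\cdots S_{r,r+1}\neq0$. Since $r>m$, this contradicts $R_m\in\mathcal B_m$. ∎

We return to a real skew-symmetric $N$ with simple spectrum.

**Proof of (a).** By skew-adjointness, the orthogonal complement of $[N,\mathrm{Sym}]$ is

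$$
K=\{P\in\mathrm{Sym}:[N,P]=0\}.
$$

Since $N$ has simple spectrum, a real matrix commuting with $N$ equals $q(N)$ for a unique real polynomial $q$ of degree less than $n$. As $q(N)^T=q(-N)$, it is symmetric exactly when $q$ is even. So the powers $N^\ell$ with $\ell$ even and $0\le\ell\le n-1$ form a basis of $K$. This gives the stated equations for $\mathcal O=S_0+K^\perp$, and

$$
\dim\mathcal O=\frac{n(n+1)}2-\Big\lceil \frac n2\Big\rceil=2d. \qquad ∎
$$

**Proof of (b).** Differentiating the trace gives $dH_{k\ell}(P)=\operatorname{tr}(G_{k\ell}P)$. Transposing $(S+zN)^k$ replaces $z$ by $-z$. For even $\ell$, the matrix $G_{k\ell}$ is therefore symmetric and equals $\nabla H_{k\ell}$. The equations of motion follow from (1) and (2).

For involution, put $A=(S+zN)^k$ and $B=(S+wN)^{k'}$. The expression

$$
\operatorname{tr}(X[A,B])=\operatorname{tr}([X,A]B)=\operatorname{tr}(A[B,X])
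$$

vanishes for $X=S+zN$ and for $X=S+wN$. Subtracting gives $(z-w)\operatorname{tr}(N[A,B])=0$, so the polynomial $\operatorname{tr}(N[A,B])$ is zero. For even $\ell,\ell'$, its coefficient of $z^\ell w^{\ell'}$ is $-\{H_{k\ell},H_{k'\ell'}\}$. ∎

**Proof of (c).** The number of functions is $(n-1)+(n-3)+\cdots=d$. A combination $\sum c_{k\ell}\,dH_{k\ell}$ vanishes on the tangent space $K^\perp$ exactly when $\sum c_{k\ell}[N,G_{k\ell}]=0$. So we must show that the matrices $[N,G_{k\ell}]$ are independent. Their entries are polynomials on the affine space $\mathcal O$, so it suffices to do this at one point of $\mathcal O$.

Order the eigenvalues of $N$ by their imaginary parts. Since $N$ is real and skew-symmetric, it has a corresponding orthonormal eigenbasis $u_1,\dots,u_n$ of $\mathbb C^n$ with $\bar u_p=u_{n+1-p}$. (For odd $n$, take the middle vector to be a real unit vector in $\ker N$.) Put

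$$
J=\sum_{p=1}^{n-1}u_pu_{p+1}^*=\sum_{p=1}^{n-1}u_pu_{n-p}^T .
$$

The second expression shows that $J^T=J$. Hence $E=J+J^*=J+\bar J$ is real and symmetric. In the basis $(u_p)$, the matrix $E$ has ones on the two diagonals next to the main diagonal and zeros elsewhere. Thus $\operatorname{tr}(EN^\ell)=0$ for all $\ell\geq 0$, and $E\in K^\perp$.

Let $D$ be the orthogonal projection of $S_0$ onto $K$. Then

$$
S_*=D+E\in\mathcal O .
$$

The matrix $D$ is a polynomial in $N$. So in the basis $(u_p)$, the matrix $N$ is diagonal and $S_*$ is tridiagonal with superdiagonal entries $1$. The Lemma gives independence at $S_*$. ∎

## 4. Agreement with the loop-group formulation

This section only translates notation. Li and Tomei use invertible matrix loops with real Fourier coefficients that satisfy $g(z)g(-z)^T=I$. Their group consists of pairs $(g_+,g_-)$ of such loops, holomorphic and invertible inside and outside the unit circle respectively, with $g_-(\infty)=I$.

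Let $\Pi_+$ and $\Pi_-$ be the projections onto nonnegative and negative powers of $z$. Let $(X,Y)$ be the coefficient of $z^{-1}$ in $\operatorname{tr}(XY)$. Their coadjoint action and bracket are

$$
X\mapsto\Pi_-(g_+^{-1}Xg_+)+\Pi_+(g_-^{-1}Xg_-),
$$

$$
\{F_1,F_2\}(X)=\big(X,\ [\Pi_+dF_1,\Pi_+dF_2]-[\Pi_-dF_1,\Pi_-dF_2]\big).
$$

Take $X=S+zN$. It has no negative powers of $z$, so the first term contributes zero in both formulas.

Write $g_-=I+P/z+O(z^{-2})$. The symmetry condition forces $P\in\mathrm{Sym}$, and every $P\in\mathrm{Sym}$ arises from $g_-=\exp(P/z)$. Since

$$
\Pi_+(g_-^{-1}Xg_-)=S+[N,P]+zN,
$$

the coadjoint orbit through $S_0+zN$ is $\mathcal O+zN$. In particular, $\dot N=0$ along every Hamiltonian flow.

Finally, put $f_i(S)=F_i(S+zN)$. Then $\Pi_-dF_i=z^{-1}\nabla f_i+O(z^{-2})$, so

$$
\{F_1,F_2\}(X)=-\operatorname{tr}\big(N[\nabla f_1,\nabla f_2]\big),
$$

which is (1).

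## 5. The linear Poisson bracket

The Bloch–Iserles equation is also generated by $H_{10}=\frac12\operatorname{tr}S^2$ under the Lie–Poisson bracket

$$
\{f,h\}'(S)=\beta_S(\nabla f,\nabla h),\qquad \beta_S(A,B)=\operatorname{tr}\big(S(ANB-BNA)\big).
$$

Up to sign, this is the bracket of [BI, BBIMR].

**Corollary** ([BBIMR]). *Let $N$ have simple spectrum. The functions $H_{k\ell}$ with $0\le\ell\le k\le n-1$ and $\ell$ even commute for $\{\,,\}'$. The symplectic leaf through a generic $S$ has dimension $2d$, and some $d$ of these functions are generically independent on it.*

*Proof.* Take $A$ and $B$ as in the proof of (b). The bilinear form $\varphi(X,Y)=\operatorname{tr}(XAYB-XBYA)$ is alternating, and it vanishes when $[X,A]=[Y,B]=0$. Hence

$$
0=\varphi(S+zN,S+wN)=(w-z)\,\beta_S(A,B).
$$

Taking coefficients gives involution.

Put $\kappa=\dim K$, so that $\dim\mathrm{Sym}=2d+\kappa$. The gradients $G_{\ell\ell}=N^\ell$ span $K$. By (c), the other $d$ gradients are independent modulo $K$ for generic $S$. For such $S$, the form $\beta_S$ has an isotropic subspace of dimension $d+\kappa$, so its rank is at most $2d$.

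On the other hand, $\beta_I$ is the form in (1), which has rank $2d$. So for generic $S$ the rank is exactly $2d$ and the kernel has dimension $\kappa$. The $d+\kappa$ independent gradients then give at least $d$ independent Hamiltonian vector fields at $S$. The leaf is a connected analytic manifold, so these fields are independent on an open dense subset of it. ∎
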